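# Any estimator can be made minimax in high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $X=\theta+Y\in\mathbb R^d$, where $Y$ has i.i.d. coordinates of finite variance. Given $e^{o(\sqrt d)}$ estimators, we show that a single estimator beats $X$ at every $\theta$ and matches the best of the given ones, up to $o(d)$, whenever $|\theta|^2=O(d)$. The given estimators may be arbitrary if the noise has a positive density with finite Fisher information. The noise law may be arbitrary if they are Lipschitz. The result extends to means of polynomial size if and only if the characteristic function of the noise has no simple zero. For Gaussian noise the cost has sharp order $\sqrt d$ times a logarithm. We also prove Stein's paradox for every noise vector with finite covariance of rank at least three.

## 1. Introduction

Let $X=\theta+Y\in\mathbb R^d$, $d\ge3$. The noise $Y$ has a known law, mean zero and identity covariance. Write $\mathcal R(\theta,\delta)=E|\delta(X)-\theta|^2$. The estimator $X$ is minimax, with constant risk $d$.

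Shrinkage improves on $X$ at every $\theta$. Stein's unbiased risk estimate (SURE) is used to approach the best estimator in a given family. Fathi, Goldstein, Reinert and Saumard [1] asked how far these two benefits extend beyond Gaussian noise. We determine when both can be had at once.

### Previous results

*Non-Gaussian domination.* Inadmissibility of $X$ is known under moment conditions beyond the second [2–5] and under spherical symmetry [6]. Evans and Stark [7] treat laws of stopped Brownian motion, but [1] reports an error in their proof. In [1], domination at every $\theta$ is proved for Stein kernels bounded above and below. Strict improvement for $|\theta|^2=O(d)$ and large $d$ is proved under Stein kernel, Poincaré or zero-bias conditions.

*Keeping the benefits of a given rule.* Limiting the maximum risk of a good rule is the problem of Hodges and Lehmann [8]; see [9] for recent work. Exactly minimax rules have been built in the Gaussian model for particular structures, including normal priors [10], multiple targets [11, 12] and thresholding [13].

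*Choosing among estimators.* Oracle inequalities without sample splitting are known for affine estimators [14, 15], and for Lipschitz estimators under Gaussian noise [16]. In [1], soft thresholding is tuned under strongly log-concave noise, with a leading constant that exceeds one away from the Gaussian.

### New results

Fix a class $\mathcal C$ of estimators. For $R\ge2$ put $\mathbb B=\{\theta:|\theta|\le R\sqrt d\}$. The **price of minimaxity** $\Pi_d(N,R)$ is the infimum of the $t\ge0$ with the following property: for all $\delta_1,\dots,\delta_N\in\mathcal C$ there is a Borel estimator $\delta^*$ such that

$$\mathcal R(\theta,\delta^*)<d\quad\text{for every }\theta\in\mathbb R^d,\tag{1}$$

$$\mathcal R(\theta,\delta^*)\le\min_j\mathcal R(\theta,\delta_j)+t\quad\text{for every }\theta\in\mathbb B.\tag{2}$$

Let the $Y_i$ be i.i.d. with a fixed law $P$ and characteristic function $\hat P$. Call $P$ *regular* if it has a positive, absolutely continuous density $p$ with $\int(1+|y|)|p'|<\infty$. A positive density with finite Fisher information is regular. We consider two settings:

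- **(A)** $P$ is regular, and $\mathcal C$ consists of all Borel estimators.
- **(B)** $P$ is arbitrary, and $\mathcal C$ consists of the $L$-Lipschitz estimators, for a fixed $L>1$. This includes every least squares estimator with a convex penalty.

A *simple zero* is a real $\xi$ with $\hat P(\xi)=0$ and $\hat P'(\xi)\ne0$.

**Theorem 1.** *In either setting, let $d\to\infty$, with $N$ and $R$ depending on $d$.*

*(a) If $R$ is bounded and $\log N=o(\sqrt d)$, then $\Pi_d(N,R)=o(d)$.*

*(b) If $\hat P$ has no simple zero and $\log(NR)=o(\sqrt d)$, then $\Pi_d(N,R)=o(d)$.*

*(c) If $\hat P$ has a simple zero and $R/d\to\infty$, then $\liminf\Pi_d(1,R)/d>0$.*

Part (b) covers every infinitely divisible law of finite variance, such as the Laplace, logistic and Student laws. Part (c) covers uniform and Rademacher noise. It also covers the mixtures $\frac12N(-a,1-a^2)+\frac12N(a,1-a^2)$, which are strongly log-concave and arbitrarily close to Gaussian for small $a>0$.

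**Theorem 2.** *Let $Y$ be standard Gaussian and let $\mathcal C$ consist of all Borel estimators. There are absolute constants $c,C,d_0$ such that:*

*(a) $\Pi_d(N,R)\le C\min\{d,\sqrt d\log(NR)\}$.*

*(b) $\Pi_d(N,R)\ge c\min\{d,\sqrt d\log(NR)\}$ if $R\ge d\ge d_0$.*

*(c) For any prior $\pi$ on $\mathbb B$, the generalized Bayes rule for $\pi*|\cdot|^{2-d}$ satisfies (1). Its $\pi$-average risk exceeds the Bayes risk by at most $C\sqrt d\log(dR)$.*

Thus the range in Theorem 1(b) cannot be enlarged in general. The rule in Theorem 2(c) is a multiple shrinkage estimator in the sense of George [11]. The risk bound for every prior is the new part.

The last theorem allows arbitrary dependence between coordinates.

**Theorem 3.** *Let $Y$ have mean zero and identity covariance.*

*(a) There are absolute constants $\varepsilon_0,C$ as follows. If $0<\varepsilon\le\varepsilon_0$, $t\ge\sqrt d$ and $E[|Y|^2;|Y|>t]\le\varepsilon d$, then an explicit estimator satisfies*
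$$\mathcal R(\theta,\delta)\le d-(1-C\varepsilon)\frac{(d-2)^2}{t^2/\varepsilon^2+|\theta|^2}\quad\text{for all }\theta.$$
*Consequently $X$ is inadmissible for every centered noise with finite covariance of rank at least three.*

*(b) If $|Y|^2/d\to1$ in probability as $d\to\infty$, then an explicit estimator satisfies, uniformly in $\theta\in\mathbb R^d$,*
$$\mathcal R(\theta,\delta)\le d-(1-o(1))\frac{d^2}{d+|\theta|^2}.$$

Part (b) gives domination everywhere together with Pinsker's constant. It covers all i.i.d. noise of finite variance and, by the thin-shell theorem [17], all isotropic log-concave noise.

To my knowledge all three theorems are new, and the conclusion for arbitrary estimators is new even for Gaussian noise. Theorems 1(a,b) and 2(a) are existence results and give no efficient algorithm. All our estimators depend on the noise law.

The main step is Proposition 8. It says that adding mass $e^{o(\sqrt d)}$ to a prior barely changes a typical coordinate of its Bayes rule, on data drawn from the original prior. Duality turns this into (1) and (2).

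## 2. Proof of Theorem 3

The *gain* of the estimator $x+g(x)$ is
$$\Gamma_g(\theta)=E|Y|^2-E|Y+g(\theta+Y)|^2.$$
Large values of the noise can make shrinkage harmful at distant means. We cancel this harm by averaging over shrinkage targets.

**Lemma 4.** *Let $g$ and $w\ge0$ be bounded, and let $\nu$ be a positive measure of mass $|\nu|<a$. Suppose*
$$\Gamma_g(\theta)\ge aw(\theta)-\int w(\theta+z)\,\nu(dz)\quad\text{for all }\theta.$$
*Put $Q=(1-|\nu|/a)\sum_{n\ge0}(\nu/a)^{*n}$ and $\bar g=\int g(\cdot+z)\,Q(dz)$. Then $\Gamma_{\bar g}\ge(a-|\nu|)w$.*

*Proof.* The measure $Q$ is a probability and the gain is concave in $g$. Hence $\Gamma_{\bar g}(\theta)\ge\int\Gamma_g(\theta+z)Q(dz)$. After inserting the hypothesis, the series telescopes. ∎

**Part (a).** Put $b=t^2/\varepsilon^2$, $w(x)=(b+|x|^2)^{-1}$ and $h(x)=xw(x)$. Then
$$|h|^2\le w,\qquad\|\nabla h\|_{op}\le w,\qquad\operatorname{div}h\ge(d-2)w.$$
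Also $|\nabla\log w|\le b^{-1/2}$ and $\|\nabla^2h\|_{op}\le Cb^{-1/2}w$. So, for $|y|\le t$,
$$w(\theta+y)\le(1+C\varepsilon)w(\theta),\qquad\|\nabla h(\theta+y)-\nabla h(\theta)\|_{op}\le C\varepsilon w(\theta).$$

Let $S$ be uniform on $[0,1]$ and independent of $Y$. Since $EY=0$,
$$\begin{aligned}E[Y\cdot h(\theta+Y)]&=E[Y^{\mathsf T}\nabla h(\theta+SY)Y]\\&\ge(d-2-C\varepsilon d)w(\theta)-E[|Y|^2w(\theta+SY);|Y|>t].\end{aligned}$$
Moreover,
$$E|h(\theta+Y)|^2\le(1+C\varepsilon)w(\theta)+E[w(\theta+Y);|Y|>t].$$
We have $\Pr(|Y|>t)\le\varepsilon$ and $d\le3(d-2)$. Therefore Lemma 4 applies to $g=-(d-2)h$, with $a=(1-C\varepsilon)(d-2)^2$ and $|\nu|\le7\varepsilon(d-2)^2$. This proves the bound.

For a general covariance of rank $r\ge3$, write $Y=AY_0$ with $Y_0$ isotropic in $\mathbb R^r$. Let $g_0$ be the correction just constructed for $Y_0$. Let $A^+$ be the pseudoinverse and $c=\|A^+\|^{-2}$. The correction $c(A^+)^{\mathsf T}g_0(A^+x)$ has gain at least $c\,\Gamma_{g_0}(A^+\theta)>0$.

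**Part (b).** Put $w(x)=(d+|x|^2)^{-1}$, $\tilde w(x)=1/\max(d,|x|^2)$ and $h(x)=x\tilde w(x)$. Both $|h|^2$ and $\|\nabla h\|_{op}$ are at most $\tilde w\le2w$. By Scheffé's lemma, $E[|Y|^2;|Y|>2\sqrt d]=o(d)$.

Since $E(Y\cdot\theta)^2=|\theta|^2$, the ratio $\tilde w(\theta+Y)/w(\theta)$ tends to one in probability, uniformly in $\theta$. On $\{|Y|\le2\sqrt d\}$ this ratio is bounded, and $|\tilde w(\theta+Y)-\tilde w(\theta)|\le C\sqrt d\,w(\theta)^{3/2}$. Now
$$Y\cdot(h(\theta+Y)-h(\theta))=|Y|^2\tilde w(\theta+Y)+(Y\cdot\theta)(\tilde w(\theta+Y)-\tilde w(\theta)).$$
On that event the two terms have expectations $(1+o(1))d\,w(\theta)$ and $O(\sqrt d)\,w(\theta)$. Likewise $|h(\theta+Y)|^2$ contributes at most $(1+o(1))w(\theta)$. Treat the complementary event as in (a). Lemma 4 then applies to $g=-dh$, with $a=(1-o(1))d^2$ and $|\nu|=o(d^2)$. ∎

## 3. Reduction to a statement about priors

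From now on the coordinates are i.i.d. Take $\eta=0$ in setting (A), and a fixed $\eta\in(0,1]$ in setting (B). Let $G\sim N(0,\eta\,\mathrm{Id})$ be independent of $Y$, and put $U=Y+G$ and $Z=\theta+U$.

Let $p$ be the density of $U_1$, and let $q(u)=p(u)E[Y_1\mid U_1=u]$. In both settings $p$ is positive and continuous, and $p,q\in W^{1,1}(\mathbb R)$. Their Fourier transforms are continuously differentiable:
$$\hat p(\xi)=\hat P(\xi)e^{-\eta\xi^2/2},\qquad\hat q(\xi)=-i\hat P'(\xi)e^{-\eta\xi^2/2}.\tag{3}$$

Put $\Gamma^\eta_g(\theta)=d-E|Y+g(Z)|^2=E\,\Gamma_g(\theta+G)$. For a finite positive measure $\Lambda$, define
$$m_\Lambda=\Lambda*p^{\otimes d},\qquad v_\Lambda(z)=E_\Lambda[Y\mid Z=z],\qquad D(\Lambda)=\int|v_\Lambda|^2m_\Lambda.$$
Here $E_\Lambda$ refers to the normalized prior. Completing the square gives $D(\Lambda)=\sup_g\int\Gamma_g^\eta\,d\Lambda$, and bounded $g$ suffice in the supremum. By translating $g$, we get
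$$D(\Lambda*Q)\le D(\Lambda)\quad\text{for every probability measure }Q.\tag{4}$$

Applying Theorem 3(a) to the first three coordinates gives an estimator $\delta_0$ with gain at least $c/(1+|\theta|^2)$, where $c$ depends only on $P$. By Jensen's inequality,
$$D(\Lambda)\ge\frac{c}{2d}\int\omega\,d\Lambda,\qquad\omega(x):=\frac1{1+|x|^2/d}.\tag{5}$$

The next lemma is a version of Wald's minimax argument.

**Lemma 5.** *Let $t\ge0$. Suppose that*
$$D(\Lambda)\ge\sum_{j=1}^N\alpha_jD(\pi_j)-t\tag{6}$$
*whenever $\Lambda$ is finitely supported, $D(\Lambda)\le d$, the $\pi_j$ are probabilities on $\mathbb B$, $(\alpha_j)$ is a probability vector, and $\sum\alpha_j\pi_j\le\Lambda$. Then*
$$\Pi_d(N,R)\le t+1+\varepsilon_\eta d,$$
*where $\varepsilon_0=0$ in (A) and $\varepsilon_\eta=2(L+1)\sqrt\eta+(L+1)^2\eta$ in (B).*

*Proof.* Put $g_j(x)=\delta_j(x)-x$ and $w=1_{\mathbb B}\,(\max_j\Gamma^\eta_{g_j}-t)_+$, so that $0\le w\le d$.

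We claim that $\int w\,d\Lambda\le D(\Lambda)$ for every finitely supported $\Lambda$. By homogeneity we may assume $\Lambda\{w>0\}=1$, and then also $D(\Lambda)\le d$. Split the restriction of $\Lambda$ to $\{w>0\}$ as $\sum\alpha_j\pi_j$, according to the maximizing index. Then $\int w\,d\Lambda\le\sum\alpha_jD(\pi_j)-t$, and (6) proves the claim.

Let $\Theta\ni0$ be finite. The vectors in $\mathbb R^\Theta$ lying below some $\Gamma_g^\eta|_\Theta$ form a convex set. Its closure contains $w|_\Theta$, since otherwise a separating functional would contradict the claim. Therefore the sets
$$K_{\theta,\varepsilon}=\{g\in L^2(p^{\otimes d};\mathbb R^d):\Gamma_g^\eta(\theta)\ge w(\theta)-\varepsilon\}$$
have the finite intersection property. They are convex. They are closed by Fatou's lemma, because $p>0$. The set $K_{0,1}$ is bounded, so weak compactness gives a $g$ with $\Gamma_g^\eta\ge w$ everywhere.

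By Jensen's inequality, the estimator $x+Eg(x+G)$ has risk at most $d-w$. (Set it equal to $x$ where the expectation is undefined.) Wherever $\mathcal R(\theta,\delta_j)\le d$, we have $\Gamma^\eta_{g_j}(\theta)\ge d-\mathcal R(\theta,\delta_j)-\varepsilon_\eta d$; in (B) this holds because $g_j$ is $(L+1)$-Lipschitz. Finally, mix in $\delta_0$ with weight $1/d$. This makes domination strict and costs at most one. ∎

**A posterior sample.** Sections 5 and 7 share the following construction. Let $\pi$ be a probability on $\mathbb B$, and let $\Lambda\ge\pi$ be finite, with $\int\omega\,d\Lambda\le M$ and $M\ge1$. Put
$$f=m_\pi,\qquad F=m_\Lambda,\qquad\rho=f/F\in(0,1].$$
Draw $\theta\sim\pi$ and $Z=\theta+U$. Then draw $\theta'$ from the $\Lambda$-posterior given $Z$, and put $U'=Z-\theta'$. The law of $(\theta',U')$ is
$$\rho(\theta'+u)\,\Lambda(d\theta')\,p^{\otimes d}(u)\,du.\tag{7}$$
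Since $\omega(\theta'+u)\le2\omega(\theta')(1+|u|^2/d)$, every $\Psi\ge0$ satisfies
$$E\Big[\frac{\omega(Z)}{\rho(Z)}\Psi(U')\Big]\le2M\,E[(1+|U|^2/d)\Psi(U)].\tag{8}$$
We also have
$$E[1/\omega(Z)]\le3+R^2\le2R^2.\tag{9}$$

## 4. An approximate Stein identity

For Gaussian noise, Stein's identity says $q=-p'$. In general we approximate $q$ by a combination of translates of $p$.

**Lemma 6.** *There are bounded integrable real functions $k_n$ and $\kappa_n\ge0$ with*
$$|q-k_n*p|\le\kappa_n*p,\qquad\int\frac{\kappa_n(y)}{1+|y|}\,dy\to0.$$
*If $\hat P$ has no simple zero, they can be chosen with $\int\kappa_n\to0$.*

*Proof.* Let $c_p=1/\int_{-1}^1p$. For $e\in W^{1,1}$ put $e^\sharp(y)=c_p\sup_{|s|\le1}|e(y+s)|$. Then
$$|e|\le e^\sharp*p,\qquad e^\sharp(y)\le c_p\int_{y-1}^{y+1}(|e|+|e'|).$$
So it suffices to make $e=q-k*p$ and $e'$ small in $L^1(dy/(1+|y|))$, or in $L^1$ for the second assertion. We use the Beurling–Pollard argument from spectral synthesis.

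Approximate $q$ in $W^{1,1}$ by $q_0$ with $\hat q_0=\psi\hat q$, where $\psi\in C_c^\infty$ is real and even. Let $\mathcal Z=\{\hat P=0\}$ and
$$\chi_s(\xi)=\min\{1,(2-\operatorname{dist}(\xi,\mathcal Z)/s)_+\},\qquad\hat k=(1-\chi_s)\hat q_0/\hat p.$$
(Take $\chi_s=0$ if $\mathcal Z$ is empty.) The function $\hat k$ is Hermitian, Lipschitz and compactly supported. By Carlson's inequality
$$\|h\|_1\le C\|\hat h\|_2^{1/2}\|(\hat h)'\|_2^{1/2},$$
$k$ is integrable, and it is real and bounded. The error $e_s=q_0-k*p$ has transform $\chi_s\hat q_0$.

Simple zeros are isolated, so by (3), $\hat q_0=0$ almost everywhere on $\mathcal Z$. By dominated convergence, $e_s$ and $e_s'$ tend to zero in $L^2$ as $s\to0$. Cauchy–Schwarz gives convergence in $L^1(dy/(1+|y|))$.

If there is no simple zero, the Lipschitz function $\hat q_0$ vanishes on all of $\mathcal Z$. Then $|\chi_s'\hat q_0|\le C$. Thus $\hat e_s$ and $\xi\hat e_s$ have derivatives bounded in $L^2$, and Carlson's inequality gives $e_s,e_s'\to0$ in $L^1$. ∎

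For $T\in\mathbb N$ put $\lambda_T(y)=c_p\sup_{|s|\le T+1}p(y+s)$. This function is bounded and integrable, and
$$p(\cdot+s)\le\lambda_T*p\quad\text{for }|s|\le T.\tag{10}$$
Let $\mathcal K$ be the countable family of all $k_n$, $\kappa_n$ and $\lambda_T$. Choose a positive probability density $\mu$ such that, for each $k\in\mathcal K$, the ratio $|k|/\mu$ is bounded and tends to zero at infinity. To obtain it, form an integrable positive combination of all the $|k|$, multiply by a function that is at least one and tends to infinity slowly enough, and normalize.

Write $(k*_ih)(z)=\int k(s)h(z-se_i)\,ds$.

**Definition 7.** A measure $\Lambda$ is *$B$-tempered* if $\frac1d\sum_i\mu*_im_\Lambda\le B\,m_\Lambda$ everywhere.

## 5. Stability of Bayes rules

**Proposition 8.** *Fix $B$. Along any sequence $d\to\infty$, let $\pi,\Lambda,M$ be as at the end of Section 3, with $\Lambda$ $B$-tempered and $\log(MR)=o(\sqrt d)$. Assume that $R$ is bounded or that $\hat P$ has no simple zero. Then*
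$$\int|v_\Lambda|^2m_\pi\ge D(\pi)-o(d).$$

*Proof.* Let $I$ be an independent uniform index in $\{1,\dots,d\}$. Constants below do not depend on $d$.

**Step 1: the posterior noise is typical.** Put $\tau=1/(dMR^2)$. By (8), (9) and Cauchy–Schwarz, $E\sqrt{\tau/\rho(Z)}\le\sqrt{12/d}$. Hence
$$\tau/\rho(Z)\to0\quad\text{in probability}.\tag{11}$$

Fix a bounded Borel function $b$ and $\varepsilon>0$. Let $\mathcal E=\{u:|\frac1d\sum b(u_i)-\int bp|>\varepsilon\}$. The same inequalities and $\rho\le1$ give
$$\Pr(U'\in\mathcal E)^2\le4MR^2E[(1+|U|^2/d)1_{\mathcal E}(U)]\le CMR^2e^{-cd}.$$
The last bound is Hoeffding's inequality, applied conditionally on one coordinate. Thus
$$E\,b(U_I')\to\int bp.\tag{12}$$

**Step 2: moving one coordinate barely changes $\rho$.** Fix $T\in\mathbb N$, and let $S$ be independent and uniform on $[-T,T]$. Put $Z^+=Z+Se_I$ and $r=\rho(Z^+)/\rho(Z)$. We show that $r\to1$ in probability.

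Take any subsequence along which $(r,U_I,U'_I)$ converges in law on $[0,\infty]\times\mathbb R^2$, say to $(r_\infty,V,V')$. By (12), both $V$ and $V'$ have density $p$. It suffices to prove
$$Er_\infty\le1\quad\text{and}\quad E\log r_\infty\ge0,$$
because $x-1-\log x>0$ for $x\ne1$.

Fix $t>0$. Put $a=1_{(-t,t)}$ and $b(u)=E[(ap)(u-S)]/p(u)$. The function $b$ is bounded because $p$ is positive and continuous, and $\int bp=\int ap$. For bounded $h$, a change of variables gives
$$E[a(U_i)h(U+Se_i)]=E[b(U_i)h(U)].\tag{13}$$

Use (7), and apply (13) with $h=\rho(\theta'+\cdot)$. With (12), this gives
$$E[r\,a(U'_I)]=E\,b(U'_I)\to\int ap\le1.$$
Fatou's lemma, followed by $t\to\infty$, yields $Er_\infty\le1$.

For the logarithm, put $\tilde r=(\rho(Z^+)+\tau)/(\rho(Z)+\tau)$. By (11), replacing $r$ by $\tilde r$ does not change the joint limit. By (13),
$$E[a(U_I)\log\tilde r]=E\Big[\log(\rho(Z)+\tau)\cdot\frac1d\sum_i(b-a)(U_i)\Big].$$
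The summands are independent, bounded and centered. Therefore
$$|E[a(U_I)\log\tilde r]|\le\frac{C\log(1/\tau)}{\sqrt d}\to0.\tag{14}$$

To pass to the limit we need uniform integrability of the positive parts. We have $E[f(Z^+)/f(Z)]=1$. Also $a(u)p(u)\le Cp(u+s)$ for $|s|\le T$. A change of variables, (10) and temperedness give
$$E\Big[a(U_I)\frac{F(Z)}{F(Z^+)}\Big]\le C\,E\frac{F(Z-Se_I)}{F(Z)}\le C\,E\frac{(\lambda_T*_IF)(Z)}{F(Z)}\le C'.$$
By Cauchy–Schwarz, $E[a(U_I)\sqrt r]$ is bounded. Since $\tilde r\le\max(r,1)$, the variables $a(U_I)\log_+\tilde r$ are uniformly integrable.

Applying Fatou's lemma to the negative parts, (14) gives $E[a(V)\log r_\infty]\ge0$. As $\log_+r_\infty$ is integrable, we may let $t\to\infty$. This proves $r\to1$.

**Step 3: the two marginals have the same local shape.** We show that, for each $k\in\mathcal K$,
$$\frac{k*_IF}{F}(Z)-\frac{k*_If}{f}(Z)\to0\quad\text{in probability}.\tag{15}$$

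Put $\alpha(s)=F(Z+se_I)/F(Z)$ and $\beta(s)=f(Z+se_I)/f(Z)$. By (10) and temperedness, $H=\sup_{|s|\le T}(\alpha+\beta)$ has bounded expectation. Since $\beta(S)=r\alpha(S)$,
$$\int_{-T}^T|\alpha-\beta|\le2TH\,E[\min(1,|r-1|)\mid Z,I]\to0\quad\text{in probability}.$$
As $k$ is bounded, this handles $|s|\le T$. For the rest,
$$E\int_{|s|>T}|k(-s)|(\alpha(s)+\beta(s))\,ds\le B\sup_{|s|>T}\frac{|k(s)|}{\mu(s)}+\int_{|s|>T}|k|.$$
The right side tends to zero as $T\to\infty$, uniformly in $d$. This proves (15).

**Step 4: the posterior means agree.** We have
$$F(z)\,v_{\Lambda,i}(z)=\int q(z_i-\theta_i)\prod_{l\ne i}p(z_l-\theta_l)\,\Lambda(d\theta).$$
Lemma 6 gives $|Fv_{\Lambda,i}-k_n*_iF|\le\kappa_n*_iF$, and likewise for $\pi$ and $f$. By (15), for each fixed $n$,
$$|v_{\Lambda,I}(Z)-v_{\pi,I}(Z)|\le2J_n+o_{\Pr}(1),\qquad J_n=\frac{\kappa_n*_If}{f}(Z).$$

If there is no simple zero, $EJ_n=\int\kappa_n\to0$. If instead $R$ is bounded, then $E|Z_I|\le R+2$ and
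$$E\frac{J_n}{1+|Z_I|}=\int\kappa_n(s)\,E\frac1{1+|Z_I+s|}\,ds\le(R+3)\int\frac{\kappa_n(s)}{1+|s|}\,ds.$$
In either case $J_n\to0$ in probability as $n\to\infty$, uniformly in $d$. Hence $v_{\Lambda,I}(Z)-v_{\pi,I}(Z)\to0$ in probability.

Finally, $v_{\pi,I}(Z)=E[Y_I\mid Z,I]$, and $Y_I$ has the fixed law $P$. So the squares $v_{\pi,I}(Z)^2$ are uniformly integrable, and
$$E\big(v_{\pi,I}(Z)^2-v_{\Lambda,I}(Z)^2\big)_+\to0.$$
Multiplying by $d$ completes the proof. ∎

## 6. Proof of Theorem 1, and two consequences

**Parts (a) and (b).** We verify (6). Fix $\varepsilon\in(0,1/2)$. Let $\bar\mu$ be the law of $Se_I$, where now $S\sim\mu$. Put
$$Q=(1-\varepsilon)\sum_{n\ge0}\varepsilon^n\bar\mu^{*n},\qquad\Lambda'=\Lambda*Q.$$
Then $\Lambda'\ge(1-\varepsilon)\Lambda$. Since $\bar\mu*Q\le Q/\varepsilon$, the measure $\Lambda'$ is $\varepsilon^{-1}$-tempered. By (4) and (5), $\int\omega\,d\Lambda'\le Cd^2$.

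For each $j$ with $\alpha_j\ge1/(Nd)$, apply Proposition 8 to $\pi_j\le\Lambda'/((1-\varepsilon)\alpha_j)$, with $M=C'Nd^3$. The error is uniform, because the proposition holds along every sequence. The remaining indices contribute at most one to $\sum\alpha_jD(\pi_j)$. Therefore
$$D(\Lambda)\ge D(\Lambda')\ge(1-\varepsilon)\sum_j\alpha_j\int|v_{\Lambda'}|^2m_{\pi_j}\ge\sum_j\alpha_jD(\pi_j)-\varepsilon d-o(d).$$
Lemma 5 gives $\limsup\Pi_d/d\le\varepsilon+\varepsilon_\eta$. Let $\varepsilon\to0$, and in setting (B) let $\eta\to0$.

**Part (c).** Let $\xi>0$ be a simple zero and put $\beta=|\hat P'(\xi)|$. Choose $\alpha$ with $e^{i\alpha}E[Y_1e^{i\xi Y_1}]=-\beta$. Define
$$\delta(x)_i=x_i+a\cos(\xi x_i+\alpha),$$
where $a\in(0,\beta)$ is small enough that $\delta\in\mathcal C$. Then
$$0\le\mathcal R(\theta,\delta)-d+2a\beta\sum_i\cos(\xi\theta_i)\le a^2d.\tag{16}$$

Let $\ell$ be the largest multiple of the period of $\cos(\xi\,\cdot)$ not exceeding $R$. Let $u$ be the uniform density on $[-\ell,\ell]$. Let $\pi_\pm$ be the product priors with coordinate densities $u(s)(1\pm\cos\xi s)$. Both are supported in $\mathbb B$. By (16), the $\pi_+$-average risk of $\delta$ is at most $(1-c_0)d$, where $c_0=a(\beta-a)$.

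Let $m_\pm$ be the marginal density of $X_1$ under $\pi_\pm$, and put $j_\pm(x)=m_\pm(x)E_\pm[Y_1\mid X_1=x]$. Since $\hat P(\xi)=0$ and $EY_1=0$,
$$(m_+-m_-)(x)=2E[(u(x-Y_1)-u(x))\cos\xi(x-Y_1)],$$
$$(j_++j_-)(x)=2E[Y_1(u(x-Y_1)-u(x))].$$
Both have $L^1$ norm at most $2/\ell$.

Under the prior $(\pi_++\pi_-)/2$, put $v=E[Y\mid X]$. Then
$$E|v_i|=\tfrac12\big\|j_+\otimes m_+^{\otimes(d-1)}+j_-\otimes m_-^{\otimes(d-1)}\big\|_1\le d/\ell\to0.$$
The $v_i^2$ are uniformly integrable, so the Bayes risk is $d-E|v|^2=d-o(d)$. An estimator satisfying (1) and (2) for $\delta$ has average risk at most $d-(c_0d-t)/2$. Hence $t\ge c_0d-o(d)$. ∎

The first consequence is that Stein's domination and Robbins's empirical Bayes optimality can be achieved together.

**Corollary 9.** *Let $P$ be regular and $R$ fixed. There are estimators $\delta^*$ satisfying (1) such that, uniformly on $\mathbb B$,*
$$\mathcal R(\theta,\delta^*)\le\inf_{h:\mathbb R\to\mathbb R}\sum_iE(h(X_i)-\theta_i)^2+o(d).$$

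*Proof.* Use $D$ and $\Gamma$ in dimension one. The infimum equals $d(1-D(\nu_\theta))$, where $\nu_\theta$ is the empirical law of the $\theta_i$. These laws lie in the weakly compact set $\{\nu:\int s^2d\nu\le R^2\}$.

The functional $D$ is weakly continuous. Indeed, along a weakly convergent sequence, $(\nu*q)^2/(\nu*p)$ converges pointwise and is dominated by $\nu*(y^2p)$, which converges in $L^1$.

For each $\nu$ choose a bounded continuous $g$ with $\int\Gamma_g\,d\nu>D(\nu)-\varepsilon$. This inequality persists near $\nu$, so finitely many $g$ suffice. Apply Theorem 1(a) to the corresponding coordinatewise rules, and let $\varepsilon\to0$ slowly. ∎

The second consequence is that the condition in Theorem 1(b) is also the exact condition for SURE to have a substitute.

**Corollary 10.** *For regular $P$, the following are equivalent.*

*(i) $\hat P$ has no simple zero.*

*(ii) For every $\varepsilon>0$, every $d$ and every Borel $g$ with all $|g_i|\le1$, some bounded statistic estimates the risk of $X+g(X)$ with absolute bias at most $\varepsilon d$ at every $\theta$.*

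*Proof.* Under (i), use
$$d+|g(X)|^2+2\sum_i\int k_n(s)g_i(X+se_i)\,ds.$$
Its absolute bias is at most $2d\|q-k_n*p\|_1\le2d\int\kappa_n$.

If (i) fails, take the estimator in (16), fix $d$ and let $\ell\to\infty$. The laws of $X$ under $\pi_+$ and $\pi_-$ merge in total variation, while the average risks differ by at least $c_0d$. So every bounded statistic has maximal bias at least $c_0d/2$. ∎

## 7. Proof of Theorem 2

Here $\eta=0$, so $Z=X$ and $U=Y$. All constants are absolute. Let $\varphi_t$ be the $N(0,t\,\mathrm{Id})$ density. We use a consequence of Markov's inequality:
$$V\ge0,\quad EV\le m,\quad m\ge1\quad\Longrightarrow\quad\|\log_+V\|_2\le\log m+\sqrt2.\tag{17}$$

### Part (a)

The James–Stein estimator has gain $(d-2)^2E|X|^{-2}\ge d\,\omega(\theta)/9$ [2]. Hence $\Pi_d\le d$, and $D(\Lambda)\le d$ implies $\int\omega\,d\Lambda\le9$.

Use the posterior sample of Section 3, with $\Lambda$ finitely supported, and put $\ell=\log(F/f)\ge0$. Then
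$$\Delta\log F(X)=E[|U'|^2-d\mid X]-|v_\Lambda(X)|^2,$$
and similarly for $f$, with $Y$ in place of $U'$. Since $\ell$ and its derivatives grow polynomially, $\int f\Delta\ell=\int\ell\Delta f$. This gives the identity
$$D(\pi)-\int|v_\Lambda|^2f=E[(|Y|^2-d)\ell(X)]+(d-E|U'|^2).\tag{18}$$

By (8), $E[e^{\ell(X)}\omega(X)]\le4M$. With (9) and (17), this gives $\|\ell(X)\|_2\le C\log(MR)$. So the first term on the right of (18) is at most $C\sqrt d\log(MR)$.

For the second term, take $\Psi(u)=\exp((d-|u|^2)/\sqrt d)$ in (8). We have $E\Psi(Y)\le e$, and $\Psi(Y)$ is negatively correlated with $|Y|^2$. Hence $E[\omega(X)\Psi(U')]\le4eM$. Jensen's inequality and (9) give
$$d-E|U'|^2\le\sqrt d\log(8eMR^2).$$

Now apply these bounds to $\pi_j\le\Lambda/\alpha_j$, with $M=9/\alpha_j$:
$$D(\Lambda)\ge\sum_j\alpha_j\int|v_\Lambda|^2m_{\pi_j}\ge\sum_j\alpha_jD(\pi_j)-C\sqrt d\sum_j\alpha_j\log\frac{9R}{\alpha_j}.$$
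The last sum is at most $\log(9NR)$. Lemma 5 completes the proof.

### Part (b)

We use Shannon's random codes near capacity. Let $s=R/2$, $\gamma=N(0,s^2\mathrm{Id})$ and $m=m_\gamma$. Then $D(\gamma)\le4d/R^2$ and $d\,\gamma(\mathbb B^c)\le1$.

Suppose $\delta^*$ satisfies (1) and (2), and the Bayes rule for a prior $\pi$ is among the $\delta_j$. Then
$$\int(d-\mathcal R(\theta,\delta^*))\,d\pi\ge D(\pi)-t-d\,\pi(\mathbb B^c).\tag{19}$$

Let $\pi_n$ be the empirical measure of independent $\theta_1,\dots,\theta_n\sim\gamma$. Write $f=m_{\pi_n}$ and $v=v_{\pi_n}$. By symmetry, we may compute expected integrals against $f$ by taking $X=\theta_1+Y$. Put
$$\iota(\theta,x)=\log\frac{\varphi_1(x-\theta)}{m(x)}=H-\frac{|x-\theta|^2}2+\frac{|x|^2}{2(1+s^2)},\qquad H=\frac d2\log(1+s^2).$$
The variable $\iota(\theta_1,X)$ has mean $H$ and variance at most $2d$.

Let $\mathcal A$ be the event that $|Y|^2$ and $|X|^2/(1+s^2)$ are both within $4\sqrt d$ of $d$. Then $\Pr(\mathcal A)\ge3/4$, and $|\iota(\theta_1,X)-H|\le4\sqrt d$ on $\mathcal A$. Write
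$$T=\frac{e^{\iota(\theta_1,X)}}n,\qquad S=\frac1n\sum_{l\ge2}e^{\iota(\theta_l,X)},\qquad W=\frac1n\sum_{l\ge2}e^{\iota(\theta_l,X)}(X-\theta_l).$$
Then $f(X)/m(X)=T+S$ and $v(X)=(TY+W)/(T+S)$.

Conditionally on $(\theta_1,X)$ in $\mathcal A$, we have $ES\le1$ and $E|W|\le\sqrt{2d}$. So with conditional probability at least $1/2$, both $S\le4$ and $|W|\le6\sqrt d$. If also $T\ge100$ and $d$ is large, then
$$f(X)\le(T+4)m(X),\qquad|v(X)|^2\ge d/4.\tag{20}$$

*Dependence on $R$.* Since $R\,D(\gamma)\le4$, Minkowski's inequality gives
$$D(\pi_n+R\gamma)\le\int\frac{f^2|v|^2}{f+Rm}+4\sqrt d+4.$$
By (1), the left side of (19) for $\pi_n$ is at most $D(\pi_n+R\gamma)$. Taking expectations,
$$t\ge\tfrac12E\big[|v(X)|^2;\,f(X)\le Rm(X)\big]-4\sqrt d-5.$$

Put $h=\frac13\log R$. By the pigeonhole principle, some $a\ge H-4\sqrt d$ satisfies
$$\Pr\big(\mathcal A,\ \iota(\theta_1,X)\in[a,a+h]\big)\ge c\min(1,\log R/\sqrt d).$$
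Take $n=\lceil e^{a-h}\rceil$. On this event $R^{1/3}/2\le T\le R^{2/3}$. Since $R\ge d\ge d_0$, (20) yields $t\ge c\min(d,\sqrt d\log R)$.

*Dependence on $N\ge2$.* Put $b(n)=ED(\pi_n)$. Split $Nn$ sample points into $N$ groups, and use the $N$ Bayes rules in (19). This gives
$$t\ge b(n)-b(Nn)-1.\tag{21}$$
For $n_0=\lceil e^{H-5\sqrt d}\rceil$, (20) gives $b(n_0)\ge3d/32$.

We claim that $b(n)\le d/32$ when $\log n\ge H+K\sqrt d$, for a large constant $K$. This is the standard soft-covering argument. From $|v|^2\le2\sqrt d\,|v|+(|v|^2-4d)_+$ and Jensen's inequality,
$$b(n)\le2\sqrt d\,E\|fv\|_1+1.$$
The function $fv$ is an average of the independent terms $(x-\theta_l)\varphi_1(x-\theta_l)$. Its mean has $L^1$ norm at most $\sqrt{D(\gamma)}\le1$.

Split each term according to whether $\iota(\theta_l,x)\le H+K\sqrt d/2$, and center both parts. A variance bound and Cauchy–Schwarz bound the expected $L^1$ norm of the first average by $e^{-K\sqrt d/4}\sqrt d$. The second is bounded by
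$$2E\big[|Y|;\,\iota(\theta_1,X)>H+K\sqrt d/2\big]\le C\sqrt d/K.$$
This proves the claim.

Sum (21) along $n_0,Nn_0,N^2n_0,\dots$ for $\lceil(K+5)\sqrt d/\log N\rceil$ steps. This gives $t\ge c\min(d,\sqrt d\log N)$. The two lower bounds together prove (b).

### Part (c)

Let $f=\pi*\varphi_1$. Up to a constant factor, the marginal of the prior $\pi*|\cdot|^{2-d}$ is
$$F=\frac{d-2}2\int_1^\infty\pi*\varphi_t\,dt.$$
It satisfies $\Delta F=-(d-2)f<0$. By Stein's formula [18], the rule $x+\nabla\log F(x)$ has risk $d+E[2\Delta F/F-|\nabla\log F|^2]<d$.

Since $\varphi_t\ge t^{-d/2}\varphi_1$ for $t\ge1$, we have $\ell=\log(F/f)\ge0$. Integration by parts shows that the excess Bayes risk is
$$\int f|\nabla\ell|^2=\int\ell\,\Delta f+\int f\frac{\Delta F}F\le E[(|Y|^2-d)\ell(X)]\le\sqrt{2d}\,\|\ell(X)\|_2.$$
By Anderson's inequality,
$$E[e^{\ell(X)}\omega(X)^2]=\int F\omega^2\le\frac{d-2}2\int_0^\infty E(1+t|Y|^2/d)^{-2}\,dt=\frac d2.$$
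Now (9) and (17) give $\|\ell(X)\|_2\le C\log(dR)$. ∎
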